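\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\cC{\mathcal{C}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cU{\mathcal{U}}
\newcommand\cV{\mathcal{V}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\sm{\setminus}

\begin{document}

\title{The fundamental theorem of chronogeometry in arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 51B20, Secondary 51A50, 83A05.}
\keywords{fundamental theorem of chronogeometry; coherency preserver; quadric; valuation}

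\begin{abstract}
We study mappings of $\R^{p,q}$ that preserve lightlikeness in one direction, with no regularity assumption. Let $m=\min(p,q)\ge1$ and $p+q\ge3$. If $|p-q|\ge2$, such a mapping satisfies one of three conditions.
\begin{enumerate}
\item It is a similarity.
\item It sends the complement of an $(m-1)$-dimensional affine subspace into one light cone.
\item It sends the complement of a maximal null affine subspace into another such subspace.
\end{enumerate}
For $\R^{1,3}$ this is a theorem of Mori and \v Semrl. If $|p-q|\le1$, the statement is false. In particular it fails in the $3$-dimensional Minkowski spacetime, which answers their question. We prove that every additional mapping has its range in the union of a light cone and a lightlike line.
\end{abstract}

\maketitle
\tableofcontents

\part{Introduction and preliminaries}

\section{Introduction}

\subsection{Description of the results}
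Let $\R^{p,q}$ be the space $\R^{p+q}$ with a symmetric bilinear form $\ip\cdot\cdot$ of signature $(p,q)$, and write $Q(x)=\ip xx$. The Minkowski spacetime is $\cM_n=\R^{1,n-1}$. Two events $x,y$ are \emph{lightlike} if $Q(x-y)=0$. The events lightlike to $x$ form the \emph{light cone} $\cC(x)$. An affine subspace $L$ is \emph{null} if any two of its events are lightlike, and we then put $\cC(L)=\bigcap_{x\in L}\cC(x)$. A null affine line is a \emph{lightlike line}. The largest dimension of a null affine subspace is $\min(p,q)$.

A mapping $\phi$ \emph{preserves lightlikeness} if
\[
Q(x-y)=0\ \Rightarrow\ Q(\phi(x)-\phi(y))=0 .
\]
It is a \emph{similarity} if it is affine and $Q(\phi(x)-\phi(y))=\mu Q(x-y)$ for a constant $\mu\ne0$. By Alexandrov's fundamental theorem of chronogeometry \cite{Al}, the similarities are the only bijections of $\cM_4$ that preserve lightlikeness in both directions. Mori and \v Semrl removed both the bijectivity and the reverse implication.

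\begin{theorem}[{\cite[Theorem 1.2]{MS}}]\label{MS}
A lightlikeness preserving mapping $\cM_4\to\cM_4$ is a similarity, or sends the complement of one event into a light cone, or sends the complement of a lightlike line into a lightlike line.
\end{theorem}

They remark that most of their arguments carry over to $\cM_n$ for $n\ge5$. They leave open the case of $\cM_3$ and that of other signatures \cite[Subsection 1.4]{MS}. We treat all these cases.

\begin{theorem}\label{main}
Let $m=\min(p,q)\ge1$, $p+q\ge3$, and $\min(p',q')\le m$. If $\phi\colon\R^{p,q}\to\R^{p',q'}$ preserves lightlikeness, then one of the following holds.
\begin{enumerate}
\item The mapping $\phi$ is a similarity.
\item There is an affine subspace $A$ of dimension $m-1$ such that $\phi(\R^{p,q}\sm A)$ is contained in one light cone.
\item There are null affine subspaces $L,L'$ of dimension $m$ with $\phi(\R^{p,q}\sm L)\subset L'$.
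\item We have $|p-q|\le1$ and $\phi(\R^{p,q})\subset\cC(L)\cup L'$, where $L,L'$ are either two events or two lightlike lines.
\end{enumerate}
\end{theorem}

For $m=1$, items (1)--(3) are the three alternatives of Theorem \ref{MS}. The fourth item cannot be dropped.

\begin{theorem}\label{counter}
Let $m=\min(p,q)\ge1$, $p+q\ge3$, and $|p-q|\le1$. There is a lightlikeness preserving mapping of $\R^{p,q}$ to itself that takes exactly $2m+2$ values, each on a dense set, such that no light cone contains all the values.
\end{theorem}

Thus the trichotomy (1)--(3) holds if and only if $|p-q|\ge2$. In particular, Theorem \ref{MS} holds in $\cM_n$ for $n\ge4$ and fails in $\cM_3$. Item (4) says that a counterexample in $\cM_3$ has its range in the union of a light cone and one event, or in the union of two lightlike lines.

A counterexample is easy to write down. Identify $\cM_3$ with the real symmetric $2\times2$ matrices, with $Q=\det$, and extend the $3$-adic absolute value to $\R$. Send $X=\left[\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right]$ to $0$, $E_{11}$, $E_{22}$, or $I$, according to which of $1,a,c,\det X$ is the first to have the largest absolute value.

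Examples \ref{sharp} and \ref{target} show that the dimension in (2) cannot be lowered and that the restriction on the target is needed.

\subsection{Related work}
Bijections preserving the cones of general quadratic forms were studied by Lester \cite{Le}. Continuous lightlikeness preservers of $\cM_n$, $n\ge4$, were treated by de Seguins Pazzis and \v Semrl \cite{SP}.

We follow \cite{MS} in passing to the conformal compactification. Our equation \eqref{E} generalizes an equation in \cite[Subsection 6.1]{MS}, and Proposition \ref{nonsplit} adapts the idea, used there, of finding an interval of admissible ratios.

Colouring points by their largest coordinate for a valuation goes back to Monsky \cite{Mo}. Hales and Straus \cite{HS} and Carter and Vogt \cite{CV} developed this idea for projective planes, and Struyve \cite{St} related valuations to epimorphisms of Moufang buildings. The ring in Lemma \ref{ring} is of the kind familiar from that theory. The decomposition in Subsection \ref{graph} is modelled on the theory of polar spaces with two-point lines \cite{BS}. None of these results is used in our proofs.

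\subsection{Structure of the paper}
Sections \ref{comp} and \ref{basic} introduce the compactification and a dimension estimate. We then divide the mappings into two classes, according to whether the complement of finitely many hyperplane sections is sent into one cone. Mappings for which this does not happen are described by Theorem A in Section \ref{ample}. The others are described by Theorem B in Section \ref{degenerate}, where we also give the examples and deduce Theorem \ref{main}. Section \ref{proofB} contains the proof of Theorem B.

\subsection{Further directions}
We do not treat mappings defined only on an open subset, which are also covered by \cite{MS} in dimension four. Item (4) restricts the range but does not list all the mappings. It would be interesting to know whether each mapping that satisfies only (4) comes from a valuation.

\section{The compactification}\label{comp}
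Let $V=\R e\oplus\R^{p,q}\oplus\R w$, where $e,w$ are isotropic and orthogonal to $\R^{p,q}$, and $\ip ew=-1$. Its dimension and Witt index are
\[
N=p+q+2\ge5,\qquad r=m+1\ge2 .
\]
Square brackets denote linear span. A subspace is \emph{null} if the form vanishes on it. Null subspaces of dimensions one and two are called \emph{points} and \emph{lines}. We identify a point with a spanning vector, and denote the set of points by $\cQ$. Expressions such as $S\sm\Sigma$ refer to sets of points.

The map $\xi(c)=e+c+\frac12Q(c)w$ identifies $\R^{p,q}$ with $D=\cQ\sm w^\perp$, and $\ip{\xi(c)}{\xi(d)}=-\frac12Q(c-d)$. Null affine subspaces of dimension $k$ correspond to null subspaces of dimension $k+1$ that are not contained in $w^\perp$.

We define $V',\cQ',D',w'$ in the same way for the target. Its index is at most $r$. Hence \emph{a null subspace of $V'$ has dimension at most $r$, and one of dimension $r$ contains every point orthogonal to it.} This will be used constantly.

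A mapping $\phi$ from a subset of $\cQ$ to $\cQ'$ is a \emph{coherency preserver} if $x\perp y$ implies $\phi(x)\perp\phi(y)$. It is \emph{standard} if it is induced by a linear map $T\colon V\to V'$ with $\ip{Tx}{Ty}=\mu\ip xy$ for some $\mu\ne0$.

\section{Basic concepts}\label{basic}

\subsection{Thin sets}
The letter $\Sigma$ always denotes a finite union of proper subspaces of $V$, called its \emph{members}. A set is \emph{thin in} a subspace $L$ if its intersection with $L$ lies in finitely many proper subspaces of $L$. It is \emph{thin} if it is thin in $V$.

We call $L$ \emph{irreducible} if the set of its points is not thin in $L$. A \emph{generic} point of such an $L$ is one that avoids finitely many given proper subspaces. Nonzero null subspaces are irreducible. So is every $L$ for which $L/(L\cap L^\perp)$ is indefinite of dimension at least three. Examples are all hyperplanes of $V$, and $\{x,y\}^\perp$ for non-orthogonal points $x,y$.

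\begin{lemma}\label{witt}
Let $Y$ be spanned by $j\le r$ points, and let $Y_0=Y\cap Y^\perp$.
\begin{enumerate}
\item If $Y$ is not null, then $\dim Y_0\le j-2$, and $Y^\perp/Y_0$ has index at least $r-j+1$.
\item The space $Y^\perp$ is irreducible, unless $Y$ is maximal null, or $p=q$ and $Y^\perp/Y_0$ is a hyperbolic plane. The last case occurs only if $j=r$ or $Y$ is null of dimension $r-1$. The points of $Y^\perp$ then fill two null hyperplanes of $Y^\perp$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k=\dim Y_0$, and let $(a,b)$ be the signature of $Y/Y_0$. Then $Y^\perp/Y_0$ has signature $(p+1-k-a,\,q+1-k-b)$. We have $k+a+b\le j$, and either $a=b=0$ or $a,b\ge1$, because $Y$ is spanned by points. Both assertions follow.
\end{proof}

\subsection{A dimension estimate}
For a coherency preserver $\phi$ and a null subspace $Z\subset V'$, put
\[
E(Z)=\{y:\phi(y)\not\perp Z\}.
\]
If $Z$ is a point $z$, we write $E_z$.

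\begin{lemma}\label{dim}
Let $\phi$ be a coherency preserver defined at least on $\cQ\sm\Sigma$, and let $Z\subset V'$ be null with $E(Z)\subset\Sigma$. Let $S\not\subset\Sigma$ be a null subspace such that $\phi(x)\notin Z$ for all $x\in S\sm\Sigma$. Then one of the following holds.
\begin{enumerate}
\item $\dim[Z,\phi(S\sm\Sigma)]\ge\dim Z+\dim S$.
\item There are $x\in S\sm\Sigma$ and finitely many nonzero subspaces $K_i\subset S$ such that $E_{\phi(x)}\subset\Sigma\cup\bigcup_iK_i^\perp$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that (2) fails, and put $S_1=S$. Given $S_j\not\subset\Sigma$, choose $x_j\in S_j\sm\Sigma$. Suppose $\dim S_j\ge2$. Only finitely many hyperplanes $K$ of $S_j$ lie in $\Sigma$. Choose $y_j\in E_{\phi(x_j)}$ outside $\Sigma$ and outside all these $K^\perp$. Then $S_{j+1}=S_j\cap y_j^\perp$ is a hyperplane of $S_j$ not contained in $\Sigma$.

We obtain points $x_1,\dots,x_s$ with $s=\dim S$. The point $\phi(y_j)$ is orthogonal to $Z$ and to $\phi(x_l)$ for $l>j$, but not to $\phi(x_j)$. Since $\phi(x_s)\notin Z$, the points $\phi(x_j)$ are independent modulo $Z$.
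\end{proof}

\begin{definition}
A coherency preserver is \emph{ample} if no set $E_z$ with $z\in\cQ'$ is thin.
\end{definition}

\part{Main results and their proofs}

\section{Ample coherency preservers}\label{ample}

\begin{theorema}
Let $\phi\colon D\to\cQ'$ be an ample coherency preserver that is not standard. Then $|p-q|\le1$, and there are null subspaces $Z_1,Z_2$, both meeting $\phi(D)$, such that
\[
\dim Z_1=\dim Z_2\le2,\qquad \phi(D)\subset Z_1^\perp\cup Z_2 .
\]
\end{theorema}

We first show that $\phi$ sends lines into lines and extends to $\cQ$.

\subsection{Images of lines}
In this subsection and the next, $X$ is one of $w^\perp$, $\R w$, $0$, and $\phi\colon\cQ\sm X\to\cQ'$ is an ample coherency preserver. We write $x\bowtie y$ if $\phi(x)\not\perp\phi(y)$. This implies $x\not\perp y$ and $\{x,y\}^\perp\not\subset X$. For a null subspace $S\not\subset X$, put $\Phi(S)=[\phi(S\sm X)]$. Lemma \ref{dim} with $Z=0$ gives
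\begin{equation}\label{ineq}
\dim[\phi(S\sm\Sigma)]\ge\dim S\qquad\text{whenever }X\subset\Sigma\text{ and }S\not\subset\Sigma .
\end{equation}
In particular, $\phi$ is not constant on a cofinite subset of a line $\ell\not\subset X$.

\begin{lemma}\label{key}
\begin{enumerate}
\item Let $x\in\cQ$, $X\subset\Sigma$, and $x^\perp\not\subset\Sigma$. At most one point of $\cQ'$ is orthogonal to $\phi(x^\perp\sm\Sigma)$. In particular, if $x\notin X$ and $z\ne\phi(x)$, then $E_z$ is not thin in $x^\perp$.
\item Let $\ell\not\subset X$ be a line. Then $\Phi(\ell)$ is a line, and it contains every point orthogonal to $\phi(\ell^\perp\sm X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose there are two such points. Take a maximal null $M\ni x$ with $M\not\subset\Sigma$. By \eqref{ineq} both points lie in $[\phi(M\sm\Sigma)]$, so they span a line $Z$.

The points $y$ with $y\perp x$ or $\{x,y\}^\perp\subset\Sigma$ form a thin set. Outside this set choose $y_1\in E(Z)$ and then $y_2\in E(Z_1)\sm y_1^\perp$, where $Z_i=Z\cap\phi(y_i)^\perp$. Thus $Z=Z_1\oplus Z_2$. Projection along $y_i$ maps $\{y_1,y_2\}^\perp$ onto $\{x,y_i\}^\perp$. So a generic point $c$ of $\{y_1,y_2\}^\perp$ is outside $X$, and both lines $[c,y_i]$ meet $x^\perp$ outside $\Sigma$.

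Let $S\ni c$ be a null subspace of $\{y_1,y_2\}^\perp$ of dimension $r-1$, and put $M_i=[S,y_i]$. By \eqref{ineq}, the space $[\phi(M_i\cap x^\perp\sm\Sigma)]$ has dimension at least $r-1$. It is orthogonal to $Z$, whereas $\phi(y_i)$ is not. Together with $\phi(y_i)$ it therefore spans $\Phi(M_i)$, and so $\Phi(M_i)\perp Z_i$. Hence $\Phi(S)\perp Z$. Also $\Phi(S)\cap Z\subset Z_1\cap Z_2=0$. Thus $Z+\Phi(S)$ is null of dimension at least $r+1$, which is impossible.

(2) Fix $a\in\ell\sm X$. We know that $\dim\Phi(\ell)\ge2$. If the assertion fails, there is a null subspace $Z\ni\phi(a)$ of dimension three orthogonal to $\phi(\ell^\perp\sm X)$. By (1) we can choose $y_1\in E(Z)$ and $y_2\in E(Z_1)\sm y_1^\perp$, both in $a^\perp$, with $Z_i$ as before. Take $S\ni a$ and $M_i$ as before.

The subspace $M_i\cap\ell^\perp$ contains $a$ and has dimension at least $r-1$. The same argument gives $\Phi(M_i)\perp Z_i$, hence $\Phi(S)\perp Z$. Since $\dim(Z_1\cap Z_2)=1$, we again get $\dim(Z+\Phi(S))\ge r+1$.
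\end{proof}

A \emph{grid} is a subspace of signature $(2,2)$. Its lines form two families. Distinct lines of one family are disjoint, and lines of different families meet.

\begin{lemma}\label{grid}
Let $\ell_1,\ell_2\not\subset X$ be disjoint lines of a grid $G$, and assume that $G'=\Phi(\ell_1)+\Phi(\ell_2)$ is a grid. Then $\Phi$ sends the two families of $G$, apart from lines in $X$, into the two different families of $G'$.
\end{lemma}
\begin{proof}
Let $\mathcal A\ni\ell_1,\ell_2$ and $\mathcal B$ be the families of $G$, and let $\mathcal A'\ni\Phi(\ell_1),\Phi(\ell_2)$ and $\mathcal B'$ be those of $G'$. All but finitely many $n\in\mathcal B$ meet $\ell_1$ and $\ell_2$ outside $X$, and for these $\Phi(n)\in\mathcal B'$.

Let $\ell\in\mathcal A$, $\ell\not\subset X$. All but finitely many of these $n$ also meet $\ell$ outside $X$. Two of them have different images, since $\phi$ is not constant on a cofinite subset of $\ell_1$. So $\Phi(\ell)$ meets two disjoint lines of $\mathcal B'$ and belongs to $\mathcal A'$. Now exchange the roles of the families.
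\end{proof}

\subsection{Frames}
A \emph{frame} is a pair $(x,y)$ with $x\bowtie y$. Given a frame, put
\[
W=\{x,y\}^\perp,\qquad W'=\{\phi(x),\phi(y)\}^\perp .
\]
Then $\phi$ sends the points of $W$ into $W'$, which has index at most $r-1$. If $u\perp y$ and $\phi(u)\ne\phi(y)$, Lemma \ref{key} provides a frame $(x,y)$ with $u\in W$.

\begin{lemma}\label{sky}
\begin{enumerate}
\item For a point $z$ of $W'$, the set $E_z$ is not thin in $W$.
\item Let $X=0$. If $u_1,u_2\in W$ have different images, there is $u_0\in W\cap u_1^\perp$ with $u_0\bowtie u_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c\ne x$ be a point of $x^\perp$, and let $u$ be its projection to $W$ along $x$. If $c,u\notin X$, then $\phi(c)\in[\phi(x),\phi(u)]$. So $c\in E_z$ implies $u\in E_z$, and (1) follows from Lemma \ref{key}(1). For (2), Lemma \ref{key}(2) gives $c\in[x,u_1]^\perp$ with $c\bowtie u_2$. Let $u_0$ be its projection.
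\end{proof}

If $r=2$, distinct points of $W'$ are not orthogonal, and no fibre of $\phi$ on $W$ is cofinite. Grouping the fibres, we can therefore split the points of $W\sm X$ into two sets:
\begin{equation}\label{split}
\cU,\ \cV\text{ infinite},\qquad u\bowtie v\quad(u\in\cU,\ v\in\cV).
\end{equation}

We introduce coordinates for any map $\phi$ that is defined on the whole of $x^\perp\cup y^\perp$, sends the lines through $x$ and $y$ into lines, and sends $W$ into $W'$. Choose vectors $x',y'$ for $\phi(x),\phi(y)$, normalized by $\ip xy=\ip{x'}{y'}=-1$. For each isotropic vector $u\in W$, choose a vector $\sigma u$ for $\phi(u)$. Define $f_v,g_u\colon\R\to\R\cup\{\infty\}$ by
\[
\phi(x+tv)=x'+f_v(t)\,\sigma v,\qquad \phi(u+sy)=\sigma u+g_u(s)\,y' .
\]
The value $\infty$ stands for the point $\sigma v$, respectively $y'$. The points $x+tv$ and $u+t\ip vu y$ are orthogonal. Their images are orthogonal if and only if
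\begin{equation}\label{E}
g_u(t\ip vu)=f_v(t)\ip{\sigma v}{\sigma u}.
\end{equation}
Here and below, an equation containing the product $\infty\cdot0$ is regarded as true.

Suppose that $v_i\bowtie u_j$ for $i,j=1,2$, and that \eqref{E} holds for these four pairs. Going around the four equations, we obtain
\begin{equation}\label{cross}
f_{v_1}(dt)=d'f_{v_1}(t),\qquad d=d(v_1,v_2;u_1,u_2)=\frac{\ip{v_1}{u_1}\ip{v_2}{u_2}}{\ip{v_1}{u_2}\ip{v_2}{u_1}},
\end{equation}
where $d'\ne0$ is the same cross ratio for the images.

\subsection{Extension to the compactification}

\begin{lemma}\label{onepoint}
Let $x$ be a point of $X$ with $x^\perp\not\subset X$. There is a unique point $\hat\phi(x)$ orthogonal to $\phi(x^\perp\sm X)$. It lies on $\Phi(\ell)$ for every line $\ell\not\subset X$ through $x$.
\end{lemma}
\begin{proof}
First let $\ell,\ell'$ be such lines with $\Phi(\ell)\not\perp\Phi(\ell')$. We show that their images meet. Take a frame $(a,b)$ with $a\in\ell$, $b\in\ell'$, and put $z=\Phi(\ell)\cap\phi(b)^\perp$. Lemma \ref{sky} gives $c\in\{a,b\}^\perp\cap E_z$ with $c\not\perp x$. Apply Lemma \ref{grid} to the lines $\ell$ and $[b,c]$ of the grid $[a,b,x,c]$. The line $\ell'$ belongs to the other family, so $\Phi(\ell')$ meets $\Phi(\ell)$.

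Now fix $\ell$. By Lemma \ref{key}(1) there are points $b\in x^\perp\cap E(\Phi(\ell))$. For each of them $\Phi([x,b])$ meets $\Phi(\ell)$, necessarily in $z_b=\Phi(\ell)\cap\phi(b)^\perp$.

Suppose that $z_b\ne z_c$. Then $z_c\not\perp\phi(b)$, so $\Phi([x,b])$ and $\Phi([x,c])$ meet. Their common point is orthogonal to $z_c$, hence equals $z_b$. This gives $\Phi([x,c])=\Phi(\ell)$, contrary to the choice of $c$. So $z_b$ does not depend on $b$, and it is orthogonal to $\phi(x^\perp\sm X)$. Uniqueness is Lemma \ref{key}(1).
\end{proof}

\begin{proposition}\label{extend}
An ample coherency preserver on $D$ extends to a coherency preserver on $\cQ$.
\end{proposition}
\begin{proof}
Lemma \ref{onepoint} extends $\phi$ to a map $\hat\phi$ on $\cQ\sm\R w$. It suffices to show that $\hat\phi$ preserves coherency, since the lemma can then be applied again with $X=\R w$. So let $x_0,x_1\ne w$ be distinct orthogonal points of $w^\perp$, with images $z_0,z_1$. We must show that $z_0\perp z_1$.

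\emph{Case 1: $w\notin[x_0,x_1]$.} Then $r\ge3$, so $[x_0,x_1]^\perp$ is spanned by its points and contains some $c\in D$. Both $z_0$ and $z_1$ lie in the null space $\Phi([x_0,x_1,c])$.

\emph{Case 2: $w\in[x_0,x_1]$ and $r\ge3$.} Choose a line $n\subset x_0^\perp$ through $x_1$ with $w\notin n$. Then $n\subset w^\perp$. By Case 1, the points of $\hat\phi(n)$ are mutually orthogonal, and $z_0\perp\hat\phi(n\sm x_1)$. Every point of $D$ is orthogonal to a point of $n$. By ampleness, $\hat\phi$ is therefore not constant on a cofinite subset of $n$.

Take $x_2\in n$ with image $z_2\ne z_1$. By uniqueness in Lemma \ref{onepoint}, there are points $y_1\in x_1^\perp\cap E_{z_2}$ and $y_2\in x_2^\perp\cap E_{z_1}$ in $D$. Moving $y_2$ along $[x_2,y_2]$, we may assume $y_2\perp y_1$. It stays in $E_{z_1}$, because its image is then different from $z_2$.

Lemma \ref{grid} applies to the lines $[x_1,y_1]$ and $[x_2,y_2]$. Each point of $n$ lies on a line of their family, and at most one of these lines is in $w^\perp$. So, with at most one exception, the points of $n$ are sent into the image grid, and hence into its line $[z_1,z_2]$. It follows that $z_1\in[\hat\phi(n\sm x_1)]$, so $z_0\perp z_1$.

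\emph{Case 3: $w\in[x_0,x_1]$ and $r=2$.} Take $x\in x_0^\perp\cap D$. If $\phi(x)=z_1$, we are done. Otherwise there is $y\in x_1^\perp\cap D$ with $x\bowtie y$. In this frame the pair $x_0,x_1$ has the form $x+t_0v$, $u+t_0\ip vuy$. We must verify \eqref{E} for it.

Equation \eqref{E} is known for $\hat\phi$ unless the line joining the two points contains $w$. In that event we call the pair $(v,u)$ exceptional. The $W$-component of $w$ is not isotropic, and it lies in $[u,v]$ for each exceptional pair. So every point of $W$ has at most one exceptional partner. For an exceptional pair, \eqref{E} can fail only at the single value $t\ne0$ with $x+tv\perp w$.

Split all the points of $W$ as in \eqref{split}, using the fibres of $\hat\phi$. One of $\cU,\cV$ is not thin in $W$. So we can choose $v_1,v_2\in\cV$ and $u_1,u_2\in\cU$, with no exceptional pair among them, whose cross ratio $d$ is not $1$. By \eqref{cross}, both $f_{v_1}$ and $f_{u_1}$ satisfy $F(dt)=d'F(t)$.

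This relation passes between $f_v$ and $g_u$ for each non-exceptional pair with $v\bowtie u$. Hence it holds for all the functions $f_v$ and $g_u$. Equation \eqref{E} at $t_0$ now follows from \eqref{E} at $dt_0$.
\end{proof}

\subsection{Conditions that force a standard mapping}
For the rest of the section, $\phi$ is an ample coherency preserver on all of $\cQ$. Fix a frame $(x,y)$. For $c\in W$ put $\tilde c=x+c+\frac12\ip ccy$, and let $\cO=\{c\in W:\tilde c\bowtie y\}$. For $c\in\cO$, let $\theta(c)$ be the $W'$-component of $\phi(\tilde c)$, normalized so that the coefficient of $x'$ is $1$. Since $\tilde c\perp u+\ip cuy$, we have
\begin{equation}\label{star}
\ip{\theta(c)}{\sigma u}=g_u(\ip cu)\qquad(c\in\cO).
\end{equation}
The line through $\tilde c$ and $v+\ip cvy$ is sent into a line. Hence $\theta(c+tv)=\theta(c)+f_{c,v}(t)\sigma v$ for a function $f_{c,v}$, which we set equal to $\infty$ when $c+tv\notin\cO$. We have $f_{0,v}=f_v$, and \eqref{E} generalizes to
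\begin{equation}\label{Ec}
g_u(\ip{c+tv}u)-g_u(\ip cu)=f_{c,v}(t)\ip{\sigma v}{\sigma u}\qquad(c\in\cO).
\end{equation}
Therefore \eqref{cross} holds for $f_{c,v_1}$ as well. Moreover,
\begin{equation}\label{par}
f_{c,v}=f_v\quad\text{if $c\in\cO$ and $\ip cu=0$ for some $u\in W$ with $u\bowtie v$.}
\end{equation}

\begin{lemma}\label{linear}
If some $g_u$ is a nonzero linear function, then $\phi$ is standard.
\end{lemma}
\begin{proof}
Let $\ip vu\ne0$, and assume that one of $g_u,f_v$ is nonzero and linear. If $\ip{\sigma v}{\sigma u}=0$, then \eqref{E} gives $f_v=\infty$ on $\R\sm\{0\}$, or $g_u=0$ on $\R$. Both contradict \eqref{ineq}. So the other function is nonzero and linear too. Any two points of $W$ are non-orthogonal to a common third point. Hence all the functions $f_v,g_u$ are nonzero and linear.

Rescale the vectors $\sigma v$ so that $f_v(t)=t$, and write $g_u(s)=\mu_us$. Then $\ip{\sigma v}{\sigma u}=\mu_u\ip vu$. By symmetry, $\mu_u=\mu$ is constant.

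Let $T\colon W\to W'$ be linear and agree with $\sigma$ on a basis of isotropic vectors. The space $T(W)$ is nondegenerate of index $r-1$, so its orthogonal complement in $W'$ contains no point. The vector $\sigma v-Tv$ lies in this complement and has square zero. Thus $\sigma v=Tv$.

Every $c\in W$ is a sum of at most two isotropic vectors, so \eqref{Ec} gives $c\in\cO$ and $\theta(c)=Tc$. With $Tx=x'$ and $Ty=\mu y'$, the map $T$ induces $\phi$.
\end{proof}

A line is \emph{thick} if $\phi$ takes at least three values on it. Thus $[u,y]$ is thick if and only if $g_u$ takes a finite nonzero value.

\begin{lemma}\label{ring}
Let $v,u_1,u_2\in W$ satisfy $v\bowtie u_1$, $v\bowtie u_2$, and $\phi(u_1)\ne\phi(u_2)$. Put $g=g_{u_2}$.
\begin{enumerate}
\item If $g(s)\ne\infty$, then $g(s+t)=g(s)+g(t)$ for all $t$. In particular, $A=\{s:g(s)\ne\infty\}$ is an additive group.
\item If $[u_2,y]$ is thick, and either $r=2$ or $u_1\perp u_2$, then $\phi$ is standard.
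\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take $u_0$ from Lemma \ref{sky}(2), and $c\in\R u_0$ with $\ip c{u_2}=s$. By \eqref{E}, $c\in\cO$. Since $c\perp u_1$, we have $f_{c,v}=f_v$ by \eqref{par}. Now compare \eqref{Ec} with \eqref{E} for $u=u_2$.

(2) Normalize so that $\ip v{u_i}=\ip{\sigma v}{\sigma u_i}=1$. Then $g_{u_1}=g_{u_2}=f_v=g$. Let $R$ be the set of real $a$ for which there is $\chi(a)\in\R$ with
\[
g(at)=\chi(a)g(t)\qquad(t\in A).
\]
By (1) and thickness, $R$ is a subring of $\R$ and $\chi$ is a unital ring homomorphism.

Let $a>0$. There is a point $v_a\in W$ with $v_a\perp u_2-au_1$ such that $v_a\bowtie u_1$ or $v_a\bowtie u_2$. If $u_1\perp u_2$, this follows from Lemma \ref{sky}(2) applied to the point $u_2-au_1$. If $r=2$, then $u_1,u_2$ lie in the same half of the cone of the Lorentzian space $W$. So $u_2-au_1$ is spacelike and is orthogonal to some point $v_a$, whose image differs from $\phi(u_1)$ or from $\phi(u_2)$.

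Apply \eqref{E} to $(v_a,u_1)$ and $(v_a,u_2)$. If $v_a\bowtie u_1$, we get $a\in R$. Otherwise we get $a^{-1}\in R$ and $\chi(a^{-1})=0$.

If $0<a\in R$, the second possibility cannot hold for $\sqrt a$, since it would give $1=\chi(a)\chi(a^{-1/2})^2=0$. So $\sqrt a\in R$ and $\chi(a)\ge0$. If $0<a\notin R$, take an integer $n>a$. Then $na^{-1}-1$ is a positive element of $R$ with $\chi(na^{-1}-1)=-1$, which is impossible. Hence $R=\R$ and $\chi$ is the identity. Thus $g$ is linear, and Lemma \ref{linear} applies.
\end{proof}

\begin{proposition}\label{nonsplit}
If $|p-q|\ge2$, then $\phi$ is standard.
\end{proposition}
\begin{proof}
We use induction on $r$. If $r\ge3$, the restriction of $\phi$ to $W$ is ample by Lemma \ref{sky}, hence standard. So $\phi$ is projective on some line. In a frame adapted to that line, Lemma \ref{linear} applies.

Let $r=2$. The points of $W$ form a sphere of dimension $N-4\ge2$. Split it as in \eqref{split}. For $c\in\cO$, let $G$ be the group of all $d>0$ such that $f_{c,v}(d\,\cdot)$ is a nonzero multiple of $f_{c,v}$. By \eqref{Ec} it is the same for all $v\in\cV$. Fix distinct $v_1,v_2\in\cV$ and distinct $u_1,u_2\in\cU$. For any other point $b$ of the sphere, put
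\[
h_1(b)=d(v_1,v_2;u_1,b),\qquad h_2(b)=d(v_1,b;u_1,u_2).
\]
By \eqref{cross}, $h_1(b)\in G$ if $b\in\cU$, and $h_2(b)\in G$ if $b\in\cV$.

Use stereographic coordinates with $u_1=0$ and $u_2=\infty$. Up to constant factors, $h_1=|b-v_2|^2/|b-v_1|^2$ and $h_2=|b|^{-2}$. The function $h_1$ is constant on at most one of the connected spheres $|b|=\rho$. So $(h_1,h_2)$ has rank two somewhere, and its range contains a product $I_1\times I_2$ of open intervals. One of $I_1,I_2$ must lie in $G$. Therefore $G=(0,\infty)$.

Let $v\in\cV$. By \eqref{ineq} there is $t_0\ne0$ with $f_v(t_0)\ne\infty$. Dilation invariance of $f_v$ and of $f_{t_0v,v}$ shows that $f_v$ is finite on the half-line from $0$ through $t_0$, and on the half-line from $t_0$ through $0$. So $f_v$ is finite everywhere. In the same way, a zero at some $t_0\ne0$ would make $f_v$ vanish everywhere, contrary to \eqref{ineq}.

If $u\ne v$ and $\phi(u)=\phi(v)$, then \eqref{E} gives $g_u=0$, which is again impossible. So any three points of $\cV$ satisfy the assumptions of Lemma \ref{ring}(2).
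\end{proof}

\subsection{The range of a non-standard mapping}\label{graph}
Assume now that $\phi$ is not standard. We regard $\Gamma=\phi(\cQ)$ as a graph in which two points are adjacent if they are not orthogonal. It has no isolated vertices. We need two observations.

\emph{Lifting.} If $\phi(a)\perp\phi(x)$, then $\phi(a)\in\phi(x^\perp)$. Indeed, if $\phi(a)\ne\phi(x)$, take $c\perp a$ with $c\bowtie x$. The point $[a,c]\cap x^\perp$ has image $\phi(a)$. Projecting along $x$, we see that $\Gamma\cap W'=\phi(W)$ for every frame. By Lemma \ref{sky}(2), the first assertion also holds inside $W$.

\emph{Thickness.} Let $a\perp b$ have different images. Then $[a,b]$ is thick if and only if $\phi(a),\phi(b)$ have a common neighbour. Indeed, if $c\bowtie a$ and $c\bowtie b$, then $[a,b]\cap c^\perp$ has a third image. Conversely, if $b_1\in[a,b]$ has a third image, any $c\perp b_1$ with $c\bowtie a$ also satisfies $c\bowtie b$.

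\begin{claim}\label{c1}
Let $[a,b]$ be thick, with $\phi(a)\ne\phi(b)$. There is a union $\Gamma_0\not\ni\phi(a)$ of components of $\Gamma$ whose span contains a null subspace of dimension $r-2$.
\end{claim}
\begin{proof}
Take a frame $(b^*,b)$ with $a\in W$, and $a^*\in W$ with $a^*\bowtie a$. By \eqref{E}, the line $[a^*,b^*]$ is thick too. Let $\Gamma_0$ consist of the points of $\Gamma$ orthogonal to the images of $a,a^*,b,b^*$. The assertion about its span follows from \eqref{ineq}.

Suppose that $z\in\Gamma_0$ has a neighbour outside $\Gamma_0$. By symmetry, we may assume that this neighbour is adjacent to $\phi(a)$. Lift $z$ to $u_1\in W\cap a^\perp$. Then $[u_1,a]$ is thick. Lemma \ref{sky}(2), applied to a point of this line with a third image, gives $v\in W$ with $v\bowtie a$ and $v\bowtie u_1$. By Lemma \ref{ring}(2), $\phi$ is standard, a contradiction.
\end{proof}

\begin{claim}\label{c2}
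At most one component of $\Gamma$ is not bipartite.
\end{claim}
\begin{proof}
Suppose that two components contain odd cycles. Lift two consecutive vertices of one cycle to $u_1,u_2$. Lift the other cycle to $x_1,\dots,x_k\in\{u_1,u_2\}^\perp$, and the rest of the first cycle to $u_3,\dots,u_l\in\{x_1,x_2\}^\perp$. Since $k,l$ are odd, we can rescale the vectors so that all products of cyclically consecutive ones are $\pm1$.

For orthogonal $a,b$ put $A(a,b)=\{t:\phi(a+tb)=\phi(a)\}$. A line joining points from the two cycles is not thick. Lemma \ref{ring}(1), in the frame $(x_1,x_2)$, therefore shows that $A(u_1,x_2)$ is a group.

In that frame \eqref{E} gives $A(u_i,x_2)=\pm A(x_1,u_{i\pm1})$. Going around the odd cycle, we get $A(u_1,x_2)=A(x_1,u_1)$. In the frame $(u_2,u_1)$ we similarly have $A(x_i,u_1)=\pm A(u_2,x_{i\pm1})$, whence $A(x_1,u_1)=A(x_2,u_1)$. So $A(u_1,x_2)=A(x_2,u_1)$. But $\phi(u_1+x_2)$ equals exactly one of $\phi(u_1),\phi(x_2)$, so $1$ belongs to exactly one of these two sets.
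\end{proof}

\begin{claim}\label{c3}
If $\Gamma$ is connected, then it is bipartite.
\end{claim}
\begin{proof}
The graph is not complete, so two distinct orthogonal vertices have a common neighbour. By lifting, there is a thick line $\ell$. Claim \ref{c1} forces $r=2$.

Let $(x,y)$ be any frame with $y\in\ell$, and put $u=\ell\cap W$. By Lemma \ref{ring}(2), $\phi$ takes exactly two values on $W$. Let $v\in W$ have the value different from $\phi(u)$. We show that $[y,v]$ is not thick.

Otherwise \eqref{E} gives $c_1\in\R u$ and $c_2\in\R v$ in $\cO$ with $\theta(c_1),\theta(c_2)\ne0$. By \eqref{par}, $\theta(c_1+c_2)=\theta(c_1)+\theta(c_2)$. One of $c_1\pm c_2$ is spacelike, hence orthogonal to a point $b$ of $W$. By \eqref{star},
\[
\ip{\theta(c_1)}{\sigma b}=\mp\ip{\theta(c_2)}{\sigma b}.
\]
But $\phi(b)$ is $\phi(u)$ or $\phi(v)$, so exactly one side vanishes. This is a contradiction.

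Consequently $\phi(v)$ is the only point of $\phi(y^\perp)$ outside $\Phi(\ell)$. Let $\phi(a_1),\phi(a_2)\notin\Phi(\ell)$, and take $y\in\ell\cap a_1^\perp$. If $a_2\bowtie y$, the frame $(a_2,y)$ shows that $\phi(a_1)\perp\phi(a_2)$. If not, lifting shows that $\phi(a_2)=\phi(a_1)$. So neither $\Gamma\cap\Phi(\ell)$ nor its complement contains an edge.
\end{proof}

\begin{proof}[Proof of Theorem A]
Extend $\phi$ to $\cQ$ by Proposition \ref{extend}. Proposition \ref{nonsplit} gives $|p-q|\le1$. By Claims \ref{c2} and \ref{c3}, $\Gamma$ has a bipartite component. Its two parts $P_1,P_2$ span null subspaces $Z_1,Z_2$, and $\Gamma\subset Z_1^\perp\cup Z_2$.

By ampleness, each point of $Z_1$ is non-orthogonal to a point of $\phi(D)$, which must lie in $P_2$. The same holds with the indices exchanged. So both spaces meet $\phi(D)$, and they are dual to each other.

If $\dim Z_1\ge2$, two points of $P_1$ have a common neighbour, and Claim \ref{c1} applies. The set $\Gamma_0$ is orthogonal to the nondegenerate space $Z_1+Z_2$. Hence $\dim Z_1+(r-2)\le r$.
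\end{proof}

\section{Degenerate coherency preservers}\label{degenerate}

\subsection{Examples}

\begin{proof}[Proof of Theorem \ref{counter}]
Changing the sign of $Q$ if necessary, choose coordinates in which
\[
Q(x)=x_{-1}x_1+\dots+x_{-m}x_m+x_0^2 .
\]
The coordinate $x_0$ is absent if $p=q$. Put $x_{-r}=1$ and $x_r=-Q(x)$. Then
\begin{equation}\label{pair}
Q(x-y)=-2x_0y_0-\sum_{0<|i|\le r}x_iy_{-i}.
\end{equation}
Extend the $3$-adic absolute value $|\cdot|_3$ to $\R$, using the axiom of choice. Let $\iota(x)$ be the least index $i$ at which $|x_i|_3$ is maximal.

Suppose that $\iota(x)=-\iota(y)=i$. For $j<i$ we have $|x_j|_3<|x_i|_3$, and for $j>i$ we have $|y_{-j}|_3<|y_{-i}|_3$. So the $i$-th term of \eqref{pair} is strictly larger than all the others, and $Q(x-y)\ne0$. Taking $y=x$, we see that $\iota$ never vanishes.

Choose points $a_{\pm1},\dots,a_{\pm r}$ of $\cQ$ forming $r$ mutually orthogonal hyperbolic pairs $a_i,a_{-i}$. After an isometry of $V$, they all lie in $D$. Then $\phi(x)=a_{\iota(x)}$ preserves lightlikeness. No point is orthogonal to all the $a_i$, so no light cone contains them all.

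Finally, let $e_i$ be the coordinate vectors. The index $-r$ is strictly dominant at $0$, the index $i$ at $e_i/3$ for $0<|i|\le m$, and the index $r$ at $(e_1+e_{-1})/3$. This remains so after adding a vector with coordinates in $9\mathbb Z[1/2]$. Hence every fibre is dense.
\end{proof}

\begin{example}\label{sharp}
Let $m\ge2$. Let $A\cong\R^{m-1}$ be a positive definite subspace of $\R^{p,q}$, and $\pi$ the orthogonal projection onto it. The space $\R^{p,q}$ contains a copy of $\R^m\times\R^m$ with $Q(a,b)=a\cdot b$. Put
\[
\phi(x)=\big((-2\pi x,Q(x)),\,0\big)\quad(x\notin A),\qquad
\phi(y)=\big((0,-Q(y)),\,(y,1)\big)\quad(y\in A).
\]
Then $Q(\phi(x)-\phi(y))=-Q(x-y)$ for $x\notin A$ and $y\in A$. Distinct events of $A$ are not lightlike, so $\phi$ preserves lightlikeness.

A cone with vertex in $\R^m\times0$ misses $\phi(y)$ for a dense set of $y\in A$. Any other cone meets $\R^m\times0$ in a proper affine subspace, and so misses $\phi(x)$ for a dense set of $x$. Hence the subspace in Theorem \ref{main}(2) cannot be taken of smaller dimension, and it cannot be taken null.
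\end{example}

\begin{example}\label{target}
The map $x\mapsto(x,x_1^3,x_1^3)\in\R^{p,q}\oplus\R^{1,1}$ preserves lightlikeness. It is not affine, and the preimage of every light cone is nowhere dense. So Theorem \ref{main} fails for $\min(p',q')=m+1$.
\end{example}

\subsection{Theorem B and its application}

\begin{theoremb}
Let $\phi\colon D\to\cQ'$ be a coherency preserver that is not ample. Then one of the following holds.
\begin{enumerate}
\item There are $z\in\phi(D)$ and a subspace $A\ni w$ of dimension at most $r$ such that $E_z\subset A$.
\item There are null subspaces $M\not\subset w^\perp$ and $Z$, both of dimension $r$, such that $\phi(D\sm M)\subset Z$.
\end{enumerate}
\end{theoremb}

\begin{proof}[Proof of Theorem \ref{main}]
Regard $\phi$ as a coherency preserver $D\to D'$. A subspace $A\ni w$ of dimension at most $r$ meets $D$ within an affine subspace of dimension $m-1$. So the two conclusions of Theorem B give items (2) and (3). The conclusion of Theorem A gives item (4).

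It remains to consider a standard $\phi$, induced by $T$. Write $w'=Tw_1+n$ with $n\perp T(V)$. Since $\phi(D)\subset D'$, the space $w_1^\perp$ misses $D$. It is irreducible, so it equals $w^\perp$. Thus $w_1$ is a multiple of $w$, and $\ip nn=0$. As $T(V)$ has index $r$, we get $n=0$.

Hence $\ip{T\xi(c)}{w'}$ is a nonzero constant, and $T\xi(c)$ is affine in $c$ modulo $w'$. So $\phi$ is a similarity.
\end{proof}

\section{Proof of Theorem B}\label{proofB}
Let $\phi\colon D\to\cQ'$ be a coherency preserver that is not ample. A set is \emph{small} if it lies in finitely many subspaces of dimension at most $N-r$. Note that $r\le N-r$. A subspace $Y$ is \emph{free} for $\Sigma$ if $Y^\perp$ has a point outside $\Sigma$. The following is clear.
\begin{equation}\label{free}
\parbox{0.82\textwidth}{If $\Sigma$ consists of $w^\perp$ and subspaces of dimension at most $N-r$, and if $\dim Y<r$, $w\notin Y$, and $Y^\perp$ is irreducible, then $Y$ is free.}
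\end{equation}

Points $y_1,\dots,y_k\in D$ \emph{separate} a null subspace $Z\subset V'$ if the functionals $\ip{\phi(y_i)}\cdot$ form a basis of its dual. In that case:
\begin{itemize}
\item $\phi(x)\notin Z$ for every $x\in D$ orthogonal to all the $y_i$;
\item the space $[Z,\phi(y_1),\dots,\phi(y_k)]^\perp$ is nondegenerate of index at most $r-k$;
\item any point of $E(Z)$ can replace a suitable $y_i$.
\end{itemize}

\subsection{Small exceptional sets}

\begin{lemma}\label{bad}
Let $Y$ be spanned by at most $r-1$ points and be free for $\Sigma$. The points $y$ for which $[Y,y]$ is not free form a small set. If $Y$ is not null, only finitely many subspaces $[Y,y]$ are not free.
\end{lemma}
\begin{proof}
Fix $x_0\in Y^\perp\sm\Sigma$. Enlarge the members of $\Sigma$ to hyperplanes $h^\perp\not\ni x_0$, so that $h\notin Y$. Suppose that $Y_1=[Y,y]$ is not free.

If $Y_1^\perp$ is irreducible, then $Y_1=[Y,h]$ for one of the $h$. If $Y_1$ is maximal null, then $\dim Y=r-1$ and $y$ lies in one of the spaces $[Y,h]^\perp$, of dimension $N-r$. Otherwise $p=q$, and the points of $Y_1^\perp$ fill two null hyperplanes of it.

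Consider this last case. If $Y$ is null, take a maximal null $M\supset[Y,x_0]$. Then $M\cap y^\perp$ is one of the finitely many hyperplanes $K$ of $M$ that lie in $\Sigma$. The points of each $K^\perp$ fill two maximal null subspaces, so they form a small set.

If $Y$ is not null, then no $[Y,h]^\perp$ is null, since it would be maximal null and contain $Y$. So each $[Y,h]^\perp$ has at most two null hyperplanes. The space $Y_1^\perp$ is spanned by two of these finitely many hyperplanes.
\end{proof}

\begin{lemma}\label{enlarge}
Let $Y$ be spanned by $k\ge0$ points that separate a null subspace $Z$, and let $Y^\perp$ be irreducible. Suppose there are a null subspace $\hat Z\supsetneq Z$ and $\Sigma\supset w^\perp\cup E(\hat Z)$ for which $Y$ is free. Then there is $x\in Y^\perp\cap D$ such that $\phi(x)\perp Z$ and $E_{\phi(x)}$ is small.
\end{lemma}
\begin{proof}
Assume not. Choose $\hat Z$ and $\Sigma$ with $\hat k=\dim\hat Z$ maximal. We may add $Y$ to $\Sigma$.

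Start with $Y_k=Y$. Suppose that $Y_j=[y_1,\dots,y_j]$ is free, and that the $\phi(y_i)$ define independent functionals on $\hat Z$. If some $x\in Y_j^\perp\sm\Sigma$ has $\phi(x)\in\hat Z$, then $j<\hat k$, and $E_{\phi(x)}$ is not small. By Lemma \ref{bad} we can choose $y_{j+1}\in E_{\phi(x)}$ so that $Y_{j+1}$ is free. The process stops at some $j\le\hat k$, and then $\phi(Y_j^\perp\sm\Sigma)$ misses $\hat Z$.

Take $x_0\in Y_j^\perp\sm\Sigma$, and a maximal null subspace $S_0$ of $Y_j^\perp$ through it. Let $S\ni x_0$ be a complement of $S_0\cap Y$ in $S_0$. If $Y_j$ is null, then $\dim S\ge r-k$. Otherwise $\dim S\ge r-j+1$, by Lemma \ref{witt}. In both cases $\hat k+\dim S>r$.

So Lemma \ref{dim}(2) holds for $\hat Z$ and $S$. Since $K_i\not\subset Y$, the space $Y$ remains free after the $K_i^\perp$ are added to $\Sigma$. The null subspace $[\hat Z,\phi(x)]$ now contradicts the maximality of $\hat k$.
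\end{proof}

\begin{lemma}\label{two}
Let $Z$ be null of dimension $k$, where $1\le k<r$, and let $E(Z)$ be small. Call a $k$-dimensional subspace admissible if it is spanned by points separating $Z$ and does not contain $w$. If there are two admissible subspaces, then there are an admissible $Y$ and $x\in Y^\perp\cap D$ such that $\phi(x)\perp Z$ and $E_{\phi(x)}$ is small.
\end{lemma}
\begin{proof}
Let $Y\ne Y'$ be admissible. Let $\Sigma$ consist of $w^\perp$ and subspaces of dimension at most $N-r$ that cover $E(Z)$.

First assume that $p=q$, $k=r-1$, and $Y$ is null. Refining the cover, we may assume that $E(Z)$ is not thin in any of its subspaces. Let $M\supset Y$ be maximal null. If $M$ is a member, choose $a\in E(Z)\cap M$ outside $Y$ and the other members, and let it replace one of the separating points. The second maximal null subspace through the new $Y$ contains $a$, so it is not a member. Thus we may assume $M\not\subset\Sigma$.

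The images of the points of $M\sm\Sigma$ are mutually orthogonal and lie in a space of index one. So they all equal one point $z\perp Z$. The set $E_z$ lies in the union of the $K^\perp$, where $K$ runs over the hyperplanes of $M$ contained in $\Sigma$. Hence it is small.

In the remaining cases $Y^\perp$ is irreducible. Add $Y$ to $\Sigma$. By \eqref{free}, $Y$ is free. Consider the null subspaces $S\subset Y^\perp$ with $S\cap Y=0$ and $S\not\subset\Sigma$. If Lemma \ref{dim}(2) holds for one of them, then Lemma \ref{enlarge} applies with $\hat Z=[Z,\phi(x)]$. So assume that Lemma \ref{dim}(1) holds for all of them. Then $Y$ is null, since otherwise there would be such an $S$ of dimension $r-k+1$. In particular, $Y'^\perp$ is irreducible as well.

Let $M\supset Y$ be maximal null, and let $c\notin\Sigma\cup Y^\perp$ satisfy $M\cap c^\perp\not\subset\Sigma$. Then $M\cap c^\perp$ contains a complement $S\not\subset\Sigma$ of $Y$ in $M$. The space $[Z,\phi(S\sm\Sigma)]$ has dimension $r$ and is orthogonal to $\phi(c)$. Therefore
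\begin{equation}\label{inM}
\phi(c)\in[Z,\phi(M\sm\Sigma)].
\end{equation}

Let $\Sigma'$ be obtained from $\Sigma$ by adding $Y^\perp$ and a cover of the small set in Lemma \ref{bad}. Let $c_1,c_2\notin\Sigma'$. Projection along a suitable point of $Y$ maps $Y^\perp$ onto $[Y,c_i]^\perp\not\subset\Sigma$. So for a generic point $a$ of $Y^\perp$, any maximal null $M\supset[Y,a]$ satisfies $M\cap c_i^\perp\not\subset\Sigma$ for both $i$. By \eqref{inM}, $\phi(c_1)\perp\phi(c_2)$.

The space $Y'$ is free for $\Sigma'$. For $x\in Y'^\perp\sm\Sigma'$ we have just shown that $E_{\phi(x)}\subset\Sigma'$. Apply Lemma \ref{enlarge} to $Y'$ and $\hat Z=[Z,\phi(x)]$.
\end{proof}

\subsection{A maximal null subspace}
From now on we assume that conclusion (1) of Theorem B fails:
\begin{equation}\label{H}
E_z\not\subset[B,w]\qquad\text{whenever }z\in\phi(D)\text{ and }\dim B\le r-1 .
\end{equation}

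Since $\phi$ is not ample, Lemma \ref{enlarge} with $k=0$ gives $z_1\in\phi(D)$ with $E_{z_1}$ small. Suppose we have mutually orthogonal $z_1,\dots,z_k\in\phi(D)$ with small sets $E_{z_i}$. Suppose also that $y_1,\dots,y_{k-1}$ separate $[z_1,\dots,z_{k-1}]$, are independent modulo $w$, and have images orthogonal to $z_k$.

By \eqref{H} we can choose $y_k\in E_{z_k}$ outside $[w,y_1,\dots,y_{k-1}]$. If $k<r$, we can also choose $y_k'\in E_{z_k}$ outside $[w,y_1,\dots,y_k]$. This gives two admissible subspaces for $[z_1,\dots,z_k]$. Lemma \ref{two} then yields $z_{k+1}$, possibly with a new choice of $y_1,\dots,y_k$.

We end with a null subspace $Z$ of dimension $r$ such that $E=E(Z)$ is small. Thus $\phi(D\sm E)\subset Z$. Let $\Sigma$ consist of $w^\perp$ and a cover of $E$ by subspaces of dimension at most $N-r$. For $y\in E$, let $\psi(y)$ be the functional $\ip{\phi(y)}\cdot$ on $Z$, taken up to a nonzero factor. If $Y$ is spanned by points separating $Z$, then
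\begin{equation}\label{full}
Y^\perp\cap D\subset E,
\end{equation}
so $Y$ is not free. We call such a $Y$ \emph{full} if $w\notin Y$. The construction provides a full subspace of dimension $r$.

\begin{claim}
There is a full null subspace $M$ of dimension $r$.
\end{claim}
\begin{proof}
Let $Y=[y_1,\dots,y_r]$ be full, of dimension $r$, and not null. If $Y^\perp$ is irreducible, put $C=Y^\perp$. Otherwise let $C$ be a null hyperplane of $Y^\perp$ not contained in $w^\perp$. Then $\dim C\ge r-1$. By \eqref{full}, for some $i$ the points $c\in C$ that can replace $y_i$ form a set that is not thin in $C$. Let $Y_1$ be the span of the other $r-1$ points.

Suppose that $Y_1$ is not null. It is free by \eqref{free}, so Lemma \ref{bad} gives $C\subset[Y_1,c]$ for one such $c$. Then $Y_1\cap Y_1^\perp\supset Y_1\cap C$ has dimension at least $r-2$, contrary to Lemma \ref{witt}.

So $Y_1$ is null. It is not orthogonal to $y_i$, so $C\not\subset Y_1$. Take $M=[Y_1,c]$ for such a point $c\notin Y_1$.
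\end{proof}

By \eqref{full}, $M\cap D\subset E$. If $E\subset M$, then conclusion (2) of Theorem B holds. We therefore assume $E\not\subset M$.

\subsection{The case $p\ne q$}
Here every full subspace has dimension $r$, by \eqref{free}. If a full $Y$ is not null, then $Y^\perp$ is irreducible of dimension $N-r$, so it is a member of $\Sigma$. Hence only finitely many full subspaces are not null. We call them \emph{exceptional}.

Let $y\in E\sm M$. Then $w\notin[M,y]$. Indeed, $y=c+\lambda w$ with $c\in M$ and $\lambda\ne0$ would give $0=\ip yy=2\lambda\ip yw$.

Let $a\in M\cap D$ satisfy $\psi(a)\ne\psi(y)$. Adding points of $M$, we extend $y,a$ to a separating set, which spans a full subspace. So $a\perp y$, or $a$ lies in an exceptional subspace. Therefore $\psi(a)=\psi(y)$ for generic $a\in M$.

It follows that $\psi$ has a single value $g$ on $E\sm M$, and that $\psi(a)=g$ for some $a\in M$. Put $Z_1=\ker g$, so that $E(Z_1)\subset M$. A generic $x\in a^\perp$ has $\phi(x)\in Z_1$. By \eqref{H}, $E(Z_1)$ is not contained in a hyperplane of $M$.

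Let $K\subset M$ be spanned by $r-1$ points separating $Z_1$. For every $y\in E\sm M$ the space $[K,y]$ is full, so $K$ is a hyperplane of $M$. Exchanging a point of $E(Z_1)\sm K$ into it, we obtain a second such hyperplane $K'$. At most one of $[K,y]$ and $[K',y]$ is null. So the exceptional subspaces cover $E\sm M$, and there is at least one of them, say $Y$.

But $Y^\perp$ is irreducible of dimension $N-r>r$. By \eqref{full}, a generic point of $Y^\perp$ lies in $E$, outside $M$, and outside all the exceptional subspaces. This contradiction proves Theorem B for $p\ne q$.

\subsection{The case $p=q$}
Now $N=2r$ and $r\ge3$. Let $G\ne0$ be the smallest subspace of the dual of $Z$ that contains $\psi(a)$ for all $a$ outside a thin subset of $M$.

\begin{claim}\label{P}
If $y,y'\in E$ are not orthogonal and $\psi(y)\ne\psi(y')$, then $G\subset[\psi(y),\psi(y')]$.
\end{claim}
\begin{proof}
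Otherwise we can choose $a\in M\cap D$ with $\psi(a)\in G\sm[\psi(y),\psi(y')]$ and $w\notin[a,y,y']$. We extend $a,y,y'$ to a separating set, one point at a time.

Suppose that fewer than $r$ points have been chosen, with span $Y\not\ni w$. By \eqref{free} there is $x\in Y^\perp\sm\Sigma$, and $\phi(x)\in Z$. By \eqref{H} we can choose the next point in $E_{\phi(x)}\sm[Y,w]$.

Let $Y_1$ be the span of the resulting $r-1$ points other than $a$, and $G_1$ the span of their functionals. Then $Y_1$ is free and not null. If $b\in M\cap D$ and $\psi(b)\notin G_1$, then $[Y_1,b]$ is not free. By Lemma \ref{bad}, such $b$ form a thin subset of $M$. So $G\subset G_1$, contrary to $\psi(a)\notin G_1$.
\end{proof}

\begin{claim}
We have $\dim G=1$.
\end{claim}
\begin{proof}
Suppose that $\dim G\ge2$. For any $y\in E\sm M$ there is $a\in M\sm y^\perp$ with $\psi(y)\ne\psi(a)\in G$. Claim \ref{P} gives $G=[\psi(a),\psi(y)]$. Thus $\psi(E\sm M)\subset G$.

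Fix such $y$ and $a$. Every $b\in E$ with $\psi(b)\notin G$ lies in $M$, and by Claim \ref{P} it is orthogonal to $y$. For generic $x\in\{a,y\}^\perp$, the point $\phi(x)\in Z$ is annihilated by $G$. So $E_{\phi(x)}\subset M\cap y^\perp$, contrary to \eqref{H}.
\end{proof}

Let $Z_1\subset Z$ be the annihilator of $G$, and put $E_1=E(Z_1)$. Divide $E_1$ into \emph{classes} according to the value of $\psi$ modulo $G$. By Claim \ref{P}, points of different classes are orthogonal.

Outside a small set, every $x\in D$ is orthogonal to some $a\in M\cap D$ with $\psi(a)\in G$, and hence has $\phi(x)\in Z_1$. So any $r-1$ points separating $Z_1$ span a null subspace $Y$ of dimension exactly $r-1$. Indeed, otherwise $Y^\perp$ would be irreducible and would contain such an $x$.

For such a $Y$, let $M_1,M_2$ be the two maximal null subspaces containing it. We use two facts.
\begin{enumerate}
\item[(a)] The map $\phi$ is constant on $M_i\cap D\sm E_1$. Indeed, the images are mutually orthogonal and lie in a space of index one.
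\item[(b)] If $c\in D$, then $M_i\cap c^\perp\not\subset w^\perp$. Indeed, the two maximal null subspaces through $M_i\cap w^\perp$ are $M_i$ and $[M_i\cap w^\perp,w]\subset w^\perp$.
\end{enumerate}

\begin{claim}
If the points of $E_1$ are mutually orthogonal, then conclusion (2) of Theorem B holds.
\end{claim}
\begin{proof}
We may assume $E_1\subset M_1$. By (a), $\phi$ has a single value $z$ on $M_2\cap D\sm Y$, and $[Z_1,z]$ is null of dimension $r$. Let $c\in D\sm M_1$. Then $M_2\cap c^\perp\ne Y$. By (b), $c$ is therefore orthogonal to a point of $M_2\cap D\sm Y$. So $\phi(c)$ is orthogonal to $[Z_1,z]$ and belongs to it.
\end{proof}

The next claim completes the proof of Theorem B.

\begin{claim}
The points of $E_1$ are mutually orthogonal.
\end{claim}
\begin{proof}
Suppose that $y_1,y_1'\in E_1$ are not orthogonal. For generic $x\in y_1^\perp$, the point $z_0=\phi(x)$ lies in $Z_1\cap\phi(y_1)^\perp$. So $E_{z_0}$ misses the class of $y_1$, and it lies in the space $\{y_1,y_1'\}^\perp$ of index $r-1$. By \eqref{H}, it contains two non-orthogonal points $y_2,y_2'$. Extend $y_1,y_2$ to a set separating $Z_1$, and let $Y,M_1,M_2$ be as above.

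Every point of $E_1$ is orthogonal to $y_1'$ or to $y_2'$. So a generic point $c$ of the line $[y_1,y_2]$ is not in $E_1$. By (a), $\phi$ has the value $z=\phi(c)$ on all of $(M_1\cup M_2)\cap D\sm E_1$.

Let $x\in E_z$. Then $x\not\perp c$, so $M_i\cap x^\perp$ is a hyperplane of $M_i$. All its points in $D$ belong to $E_1$. By (b), it equals $M_i\cap y_j'^\perp$ for $j=1$ or $j=2$. Intersecting with $Y$, we see that $j$ is the same for both values of $i$. Since $Y^\perp=M_1+M_2$, it follows that $Y^\perp\cap x^\perp=Y^\perp\cap y_j'^\perp$. Thus $x\in[Y,y_j']\sm Y$. As $x$ is isotropic, it lies in the $(r-1)$-dimensional space
\[
B_j=[Y\cap y_j'^\perp,\,y_j'].
\]

Suppose that both values of $j$ occur. A generic $b_1\in M_1\cap y_1'^\perp$ lies in $E_1$ and is not orthogonal to $y_2'$, so it is in the class of $y_2$. Similarly, a generic $b_2\in M_2\cap y_2'^\perp$ is in the class of $y_1$. Hence $b_1\perp b_2$. This is impossible, because $b_i\in M_i\sm Y$.

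So $E_z\subset B_j$ for a single $j$, which contradicts \eqref{H}.
\end{proof}

\end{document}
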